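\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\title{Counting Hamilton $\ell$-cycles in dense hypergraphs:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cH$ be a $k$-uniform hypergraph on $n$ vertices in which every $k-1$ vertices lie in at least $\alpha n$ edges, where $\alpha>1/2$. Ferber, Krivelevich and Sudakov proved that, for each $\ell<k/2$, such a hypergraph has at least
$(1-o(1))^n\, n!\left(\frac{\alpha}{\ell!(k-2\ell)!}\right)^{n/(k-\ell)}$
Hamilton $\ell$-cycles. Their proof rests on the Cuckler--Kahn theorem on the number of perfect matchings in dense bipartite graphs. We give a short proof which assumes no counting theorem and uses no entropy, absorption or permanent inequalities. The idea is to build a random matching, edge by edge, so that the uncovered vertices in each part always form an exactly uniform random subset of that part.
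\end{abstract}

\section{Introduction}

By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\geq 3$ vertices. In fact it forces a great many. S\'ark\"ozy, Selkow and Szemer\'edi \cite{SSS} found $c^nn!$ of them for a constant $c>0$. Cuckler and Kahn \cite{CK} showed that minimum degree $\alpha n\geq n/2$ gives at least $(\alpha-o(1))^nn!$, which is what one expects in a random graph of density $\alpha$.

Our subject is the hypergraph version of this bound. For a $k$-uniform hypergraph $\cH$ on $n$ vertices, where $k\geq2$, let $\delta_{k-1}(\cH)$ be the least number of edges containing a set of $k-1$ vertices. A \emph{Hamilton $\ell$-cycle} of $\cH$ is a cyclic sequence of $m=n/(k-\ell)$ edges which are successive intervals in some cyclic ordering of $V(\cH)$, cover $V(\cH)$, and each overlap the next in exactly $\ell$ vertices. Sequences that differ by a rotation or a reversal are identified.

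Ferber, Krivelevich and Sudakov \cite{FKS} proved that if $\delta_{k-1}(\cH)\geq\alpha n$ with $\alpha>1/2$, and $\ell<k/2$, then the random hypergraph of density $\alpha$ again gives a lower bound, up to a subexponential factor. Glock, Gould, Joos, K\"uhn and Osthus \cite{GGJKO} treated every $\ell$ at the cost of an exponential factor. The sharp bound was extended to $\ell<k-1$ by Ferber, Hardiman and Mond \cite{FHM}, and recently to all $\ell$ by Joos and Xie \cite{JX}. For perfect matchings, a more precise estimate is due to Kwan, Safavi and Wang \cite{KSW}.

We give a simple proof of the counting theorem \cite[Theorem 1.1]{FKS}.

\begin{theorem}\label{main}
Fix integers $k\geq 2$ and $0\leq \ell<k/2$, and a real number $1/2<\alpha\leq 1$. If $\cH$ is a $k$-uniform hypergraph on $n$ vertices such that
\begin{enumerate}[$(i)$]
\item $n$ is a sufficiently large multiple of $k-\ell$, and
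\item $\delta_{k-1}(\cH)\geq\alpha n$,
\end{enumerate}
then $\cH$ has at least
$$(1-o(1))^n\cdot n!\cdot\left(\frac{\alpha}{\ell!(k-2\ell)!}\right)^{\frac{n}{k-\ell}}$$
Hamilton $\ell$-cycles.
\end{theorem}

\begin{remark}
For $\ell\geq1$ a cycle is determined by its set of edges. For $\ell=0$ each perfect matching carries $(m-1)!/2$ cycles, so the theorem gives $(1-o(1))^n\alpha^m\, n!/(m!\,k!^m)$ unordered perfect matchings. The case $\ell=0$ of the statement in \cite{FKS} has to be read in this way, since even the complete hypergraph has only $n!/(m!\,k!^m)$ perfect matchings.
\end{remark}

The difficulty of Theorem \ref{main} lies in the following case of the Cuckler--Kahn theorem \cite{CK}. We write $\Phi(G)$ for the number of perfect matchings of a graph $G$, and $\delta(G)$ for its minimum degree.

\begin{theorem}\label{bip}
Fix $1/2<\alpha\leq1$. Every bipartite graph $G$ with two parts of size $m$ and with $\delta(G)\geq\alpha m$ satisfies $\Phi(G)\geq(\alpha-o(1))^m\, m!$.
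\end{theorem}

Both \cite{FKS} and \cite{FHM} quote this result. Its proof in \cite{CK}, like the hypergraph arguments in \cite{JX,KSW}, has two stages. One first finds a fractional perfect matching of large entropy. One then converts entropy into a count, by running a random process guided by an evenly spread fractional matching and showing that the process stays close to its expected trajectory.

We prove Theorem \ref{bip} directly, in about a page. Choose a vertex $x$, choose a uniformly random edge at $x$, and delete both ends of this edge. On average, this divides the number of perfect matchings by exactly $d(x)$, \emph{however $x$ was chosen}. We use the freedom in the choice of $x$ to make each of the two deleted vertices uniform in its part. On repeating the step, each part is deleted in a uniformly random order. The degree condition is therefore inherited, and there is no trajectory to track.

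Several ingredients come from earlier work. Lemma \ref{edge}, which supplies the distribution of $x$, is equivalent to the existence of a fractional perfect matching with edge weights $u_x+u_y$, where $u\geq0$. Cuckler and Kahn \cite{CK} introduced such weightings to bound the entropy, and Gvozdi\'c \cite{Gv} simplified their construction using a matrix theorem of Hoffman. Here the weighting is read off from a stationary distribution. Counting by multiplying the numbers of choices along a random branch is a classical device; see Knuth \cite{Knuth}. The passage from hypergraphs to a random auxiliary graph is that of \cite{FKS}, which follows Frieze and Krivelevich \cite{FK}; as in \cite{FHM}, we match $(k-1)$-sets to single vertices. What we believe to be new is the deletion argument, in which the weighting is recomputed at every step and yields the count with no reference to entropy.

\section{Tools}

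We use three textbook facts without proof: Hall's theorem, the existence of a stationary distribution for every finite Markov chain, and Lemma \ref{conc} below.

\subsection{Probabilistic tools}

The following is Azuma's inequality for permutations (see, e.g., \cite[Section 3.2]{McD}).

\begin{lemma}\label{conc}
Let $X$ be a real function of a uniformly random ordering of $N$ objects. If exchanging two objects never changes $X$ by more than $c$, then for all $s>0$,
$$\Pr[X\leq \E X-s]\leq\exp\left(-\frac{s^2}{2c^2N}\right).$$
\end{lemma}

\subsection{Perfect matchings in dense bipartite graphs}

We begin with a single step of the deletion process.

\begin{lemma}\label{edge}
Let $G$ be a bipartite graph with two parts of size $j\geq1$ and with $\delta(G)\geq j/2$. There is a probability distribution $\pi$ on $V(G)$ with the following property. If $x$ is drawn from $\pi$ and $e$ is a uniformly random edge at $x$, then $\Pr[v\in e]=1/j$ for every vertex $v$.
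\end{lemma}

\begin{proof}
Consider the Markov chain on $V(G)$ which moves from $x$ to each vertex $v$ of the opposite part with probability
$$\frac2j-\frac{\mathbf 1[xv\in E(G)]}{d(x)}.$$
These numbers are nonnegative because $d(x)\geq j/2$, and their sum over $v$ is $2-1=1$. Let $\pi$ be a stationary distribution. The chain changes parts at every step, so $\pi$ gives mass $1/2$ to each part. Stationarity at $v$ therefore reads
$$\pi(v)=\frac1j-\sum_{x\in N(v)}\frac{\pi(x)}{d(x)}.$$
Hence $\Pr[v\in e]=\pi(v)+\sum_{x\in N(v)}\pi(x)/d(x)=1/j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bip}]
Let $A$ and $B$ be the parts of $G$. Fix $1/2<\beta<\alpha$, let $m$ be large, and put $t=\lceil m^{2/3}\rceil$. Starting from $G_m=G$, for $j=m,\ldots,1$ we obtain $G_{j-1}$ from $G_j$ by deleting a vertex $a_j\in A$ and a vertex $b_j\in B$. If $\delta(G_j)\geq j/2$, these are the ends of the random edge given by Lemma \ref{edge} for $G_j$. Otherwise we choose them uniformly and independently from the two parts of $G_j$. Let $I_j$ be the indicator of the event that $\delta(G_i)\geq\beta i$ for all $j\leq i\leq m$.

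First we show that the degrees are likely to stay large. Given all previous choices, $a_j$ is uniform among the $j$ remaining vertices of $A$. Thus $(a_1,\ldots,a_m)$ is a uniformly random ordering of $A$, and likewise $(b_1,\ldots,b_m)$ is a uniformly random ordering of $B$. (The two orderings may depend on each other, but we only look at one at a time.) Fix $v\in A$ and $j\geq t$. The number of neighbors of $v$ in $G$ among $b_1,\ldots,b_j$ has mean at least $\alpha j$. By Lemma \ref{conc} with $c=1$, it is less than $\beta j$ with probability at most $\exp(-(\alpha-\beta)^2j^2/(2m))$. The same holds with the parts exchanged. Since $G_j$ is induced by $a_1,\ldots,a_j,b_1,\ldots,b_j$, a union bound over $v$ and $j$ gives
\begin{equation}\label{survive}
\Pr[I_t=0]\leq 2m^2\exp\left(-(\alpha-\beta)^2m^{1/3}/2\right)\leq\frac12.
\end{equation}

Next we count. Let $t<j\leq m$, condition on the choices which produced $G_j$, and suppose that $I_j=1$. Every vertex $x$ of $G_j$ satisfies
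$$\Phi(G_j)=\sum_{y\in N_{G_j}(x)}\Phi(G_j-x-y).$$
So, whichever vertex $x$ is drawn in Lemma \ref{edge}, the conditional mean of $\Phi(G_{j-1})$ is $\Phi(G_j)/d_{G_j}(x)\leq\Phi(G_j)/(\beta j)$. As $I_{j-1}\leq I_j$, it follows that
\begin{equation}\label{step}
\E[I_j\Phi(G_j)]\geq\beta j\cdot\E[I_{j-1}\Phi(G_{j-1})].
\end{equation}

Finally, if $I_t=1$ then $\delta(G_t)\geq t/2$, and $G_t$ has a perfect matching by Hall's theorem. Indeed, a nonempty subset of one part has at least $t/2$ neighbors, and it has all $t$ if its size exceeds $t/2$. Hence $\E[I_t\Phi(G_t)]\geq1/2$ by \eqref{survive}. Applying \eqref{step} for $j=m,\ldots,t+1$, we get
$$\Phi(G)\geq\beta^{m-t}\,\frac{m!}{t!}\cdot\E[I_t\Phi(G_t)]\geq\frac{\beta^m\,m!}{2\,t!}.$$
Since $2\,t!=e^{o(m)}$ and $\beta$ can be taken arbitrarily close to $\alpha$, the theorem follows.
\end{proof}

\subsection{Properties of random orderings of vertices}\label{orderings}

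Let $k$, $\ell$, $\alpha$ and $\cH$ be as in Theorem \ref{main}, and put $m=n/(k-\ell)$. An ordering $\sigma=(v_1,\ldots,v_n)$ of $V(\cH)$, with indices read modulo $n$, defines the intervals
$$f_i=\{v_{(i-1)(k-\ell)+1},\ldots,v_{(i-1)(k-\ell)+k}\},\qquad 1\leq i\leq m.$$
Call $\sigma$ \emph{good} if all of them are edges of $\cH$, in which case they form a Hamilton $\ell$-cycle.

Let $w_i$ be the $(\ell+1)$st vertex of $f_i$, and let $S_i=f_i\setminus\{w_i\}$. Since $\ell<k/2$, no vertex lies in more than two intervals, and $w_i$ lies only in $f_i$. Let $G_\sigma$ be the bipartite graph with parts $\{S_1,\ldots,S_m\}$ and $\{w_1,\ldots,w_m\}$ in which $S_i$ is joined to $w_j$ when $S_i\cup\{w_j\}\in E(\cH)$.

\begin{lemma}\label{degree}
Fix $\beta<\alpha$. If $\sigma$ is uniformly random, then $\delta(G_\sigma)\geq\beta m$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
For each $(k-1)$-set $S\subseteq V(\cH)$ and each vertex $v\in V(\cH)$, put
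$$X_S=|\{j: S\cup\{w_j\}\in E(\cH)\}|,\qquad Y_v=|\{i:S_i\cup\{v\}\in E(\cH)\}|.$$
Every degree in $G_\sigma$ is the value of one of these $\binom n{k-1}+n$ random variables. Each $w_j$ is a uniformly random vertex, so $\E X_S\geq\alpha m$. Each $S_i$ is a uniformly random $(k-1)$-set, and $v$ lies in at least
$$\binom{n-1}{k-2}\frac{\alpha n}{k-1}=\alpha\binom n{k-1}$$
edges, so $\E Y_v\geq\alpha m$ as well. Exchanging two vertices of $\sigma$ affects at most two of the $w_j$ and at most four of the $S_i$. By Lemma \ref{conc} with $c=4$, each variable is less than $\beta m$ with probability at most $\exp(-(\alpha-\beta)^2m^2/(32n))=e^{-\Omega(n)}$. A union bound finishes the proof.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of Section \ref{orderings} and fix $1/2<\beta<\alpha$. Divide the $n!$ orderings into classes of size $m!$, where two orderings are in the same class if they differ only by a rearrangement of $w_1,\ldots,w_m$ among their positions. The sets $S_i$ and the graph $G_\sigma$ are constant on each class. A rearrangement gives a good ordering exactly when it assigns to every $S_i$ one of its neighbors in $G_\sigma$. Thus the class of $\sigma$ contains exactly $\Phi(G_\sigma)$ good orderings.

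By Lemma \ref{degree}, a $(1-o(1))$-fraction of the classes have $\delta(G_\sigma)\geq\beta m$. By Theorem \ref{bip}, each of these contains at least $(\beta-o(1))^m\,m!$ good orderings. As $\beta$ can be taken arbitrarily close to $\alpha$, there are at least $(\alpha-o(1))^m\,n!$ good orderings in total.

Each Hamilton $\ell$-cycle arises from $2m\,(\ell!(k-2\ell)!)^m$ orderings. To specify one, we choose the first edge and the direction, and then order each of the $m$ overlaps of size $\ell$ and each of the $m$ sets of $k-2\ell$ vertices lying between them. Hence $\cH$ has at least
$$\frac{(\alpha-o(1))^m\,n!}{2m\,(\ell!(k-2\ell)!)^m}=(1-o(1))^n\cdot n!\cdot\left(\frac{\alpha}{\ell!(k-2\ell)!}\right)^{\frac n{k-\ell}}$$
Hamilton $\ell$-cycles.
\end{proof}

\section{Concluding remarks and open problems}

Our proof of Theorem \ref{bip} needs some room between $\alpha$ and $1/2$, which the hypothesis of Theorem \ref{main} provides. The results of Cuckler and Kahn \cite{CK} also cover $\alpha=1/2$, and give a finer bound in terms of the entropy of the graph. We have not addressed these refinements, nor the packing theorems of \cite{FKS}.

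The assumption $\ell<k/2$ gave every edge of the cycle a vertex of its own, and this reduced the problem to a single bipartite matching problem. For $k/2<\ell<k$, the proofs in \cite{FHM,JX} build long paths and then complete them to a cycle through a reserved set of vertices. It would be interesting to know whether these cases, and tight cycles in particular, also admit a process whose unused vertices remain exactly uniform.

\begin{thebibliography}{99}

\bibitem{CK} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs, \emph{Combinatorica} 29 (2009), 299--326.

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{FHM} A. Ferber, L. Hardiman and A. Mond, Counting Hamilton cycles in Dirac hypergraphs, \emph{Combinatorica} 43 (2023); arXiv:2110.15475.

\bibitem{FKS} A. Ferber, M. Krivelevich and B. Sudakov, Counting and packing Hamilton $\ell$-cycles in dense hypergraphs, \emph{J. Comb.} 7 (2016), 135--157.

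\bibitem{FK} A. Frieze and M. Krivelevich, Packing Hamilton cycles in random and pseudo-random hypergraphs, \emph{Random Structures Algorithms} 41 (2012), 1--22.

\bibitem{GGJKO} S. Glock, S. Gould, F. Joos, D. K\"uhn and D. Osthus, Counting Hamilton cycles in Dirac hypergraphs, \emph{Combin. Probab. Comput.} 30 (2021); arXiv:1911.08887.

\bibitem{Gv} S. Gvozdi\'c, Counting thresholds for perfect matchings in hypergraphs, preprint (2026), arXiv:2608.19345.

\bibitem{JX} F. Joos and X. Xie, Counting tight Hamilton cycles in Dirac hypergraphs, preprint (2026), arXiv:2604.14978.

\bibitem{Knuth} D. E. Knuth, Estimating the efficiency of backtrack programs, \emph{Math. Comp.} 29 (1975), 121--136.

\bibitem{KSW} M. Kwan, R. Safavi and Y. Wang, Counting perfect matchings in Dirac hypergraphs, \emph{Combinatorica} 46 (2026), article 5.

\bibitem{McD} C. McDiarmid, Concentration, in: \emph{Probabilistic Methods for Algorithmic Discrete Mathematics}, Springer, 1998, 195--248.

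\bibitem{SSS} G. N. S\'ark\"ozy, S. M. Selkow and E. Szemer\'edi, On the number of Hamiltonian cycles in Dirac graphs, \emph{Discrete Math.} 265 (2003), 237--250.

\end{thebibliography}

\end{document}
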